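\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\kk}{\Bbbk}
\newcommand{\dra}{\dashrightarrow}
\DeclareMathOperator{\cd}{corr.deg}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hilb}{Hilb}

\begin{document}

\title{A short proof of the slicing theorem for correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Banerjee showed that the correspondences of low degree on a smooth, sufficiently ample divisor are the slices of correspondences on the ambient variety. From this he obtained the asymptotic correspondence degree of two unbalanced complete intersections. We give a short, self-contained proof of both results. The lift of a correspondence is read off from the low degree equations of its generic fiber, and is controlled by duality on one plane curve.
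\end{abstract}

\maketitle

\section{Introduction}

Lazarsfeld and Martin \cite{LM} measure how far two $n$-dimensional varieties are from being birational by their \emph{correspondence degree}
$$\cd(Y,Y')=\min_W\ \deg(W\to Y)\cdot\deg(W\to Y').$$
Here $W\subseteq Y\times Y'$ is irreducible of dimension $n$ and dominates both factors. For very general hypersurfaces of degrees $d,d'\ge 2n+2$ in $\PP^{n+1}$ they find the value $(d-1)(d'-1)$, and they ask what happens in other ambient varieties. Building on work of Levinson, Stapleton and Ullery \cite{LSU}, Banerjee \cite{Ban} gave an answer when the degrees are far apart. The following statement contains his Theorems 1.3 and 1.4.

\begin{theorem}\label{corrdeg}
Let $n,r\ge1$. Let $M,M'$ be smooth projective varieties of dimension $n+r$, with ample divisors $A,A'$. There is a positive integer $K$, depending only on these data, with the following property. Let $0<\epsilon<1$ and $d_1\gg d_1'\gg\dots\gg d_r\gg d_r'\gg0$. Let
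$$Y_0\subset Y_1\subset\dots\subset Y_r=M,\qquad Y'_0\subset Y'_1\subset\dots\subset Y'_r=M'$$
be any chains of smooth varieties with $Y_{i-1}\in|d_iA|$ on $Y_i$ and $Y'_{i-1}\in|d'_iA'|$ on $Y_i'$. Then
$$(1-\epsilon)\,K\prod_{i=1}^r d_id_i'\ \le\ \cd(Y_0,Y_0')\ \le\ K\prod_{i=1}^r d_id_i'.$$
\end{theorem}

This is a quick consequence of the main result of \cite{Ban}, the \emph{slicing theorem}. It says that if $X\subset Y$ is a smooth divisor of high degree, then intersecting with $X\times T$ gives a bijection from correspondences of bounded degree in $Y\times T$ to correspondences of low degree in $X\times T$. Our purpose is to give a simpler proof of it. Theorem \ref{main} below includes all four versions stated in \cite[Theorems 2.5--2.8]{Ban}.

Banerjee's proof, the only one we know of, has three stages. He first treats correspondences with finite fibers over $T=\PP^n$, using his earlier theorem that small Cayley--Bacharach sets lie on curves of low degree \cite{BanCB}. He reaches other $T$ by lifting along two maps $T\to\PP^n$ and studying the fiber product of the lifts. Finally he reaches fibers of higher dimension by induction along pencils, which requires slicing in families over strata of Hilbert schemes.

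We replace these stages by one construction. Given $W\subseteq X\times T$, take all equations of bounded degree satisfied by its generic fiber over $T$, and let $V\supseteq W$ be a component of their zero locus in $Y\times T$. This is the lift. Since $V$ is defined first, we may then choose linear projections that are general with respect to it. They reduce the computation of its dimension and degree to an inequality for one closed point on one integral plane curve. No structure theorem for Cayley--Bacharach sets is needed, and fibers of all dimensions are handled together. The argument allows $T$ to be any projective variety and gives a sharp error term.

Several ingredients are borrowed. The use of traces of differential forms goes back to Mumford \cite{Mum}. Propositions \ref{trace} and \ref{lower} are versions of the arguments of \cite{LP,BCD,BDELU}. The inequality on plane curves is classical and belongs with Max Noether's theorem; see \cite{Har,EP,LP}. Projections and cones are used for finite sets in \cite{BanCB}, and the idea of mapping $T$ to a projective space is from \cite{Ban}. The treatment of residual components in Section \ref{bij} follows \cite[\S3]{LSU} and \cite[\S5]{Ban}. We prove what we need from these sources.

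\begin{remark}
In Theorem \ref{corrdeg}, the symbols $\gg$ mean that each degree exceeds a bound depending only on $\epsilon$, on $(M,A,M',A')$, and on the degrees to its right.
\end{remark}

\subsection{Organisation}
\begin{enumerate}
\item Section \ref{defs} sets up notation and states the slicing theorem.
\item Section \ref{deduce} deduces Theorem \ref{corrdeg} from it.
\item Section \ref{example} shows that the error term is sharp.
\item Section \ref{proof} proves the slicing theorem.
\item Section \ref{hyp} records where the hypotheses are used.
\end{enumerate}

\section{The main definitions}\label{defs}

The ground field $\kk$ is algebraically closed of characteristic $0$, and varieties are integral. Let $Z,T$ be projective varieties, each with a fixed projective embedding.

\begin{definition}
A \emph{prime correspondence} between $Z$ and $T$ is a closed subvariety $W\subseteq Z\times T$ that maps onto both factors. We write $W_\eta$ for its generic fiber over $T$, a projective variety over $\kk(T)$. We put $b(W)=\deg W_\eta$, and we let $a(W)$ be the degree of the generic fiber of $W\to Z$.
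\end{definition}

\begin{definition}
Extend $a$ and $b$ additively to cycles. Then $\Cor^j_{\le(e,e')}(Z,T)$ denotes the set of positive integral combinations $W$ of $j$-dimensional prime correspondences with $a(W)\le e$ and $b(W)\le e'$.
\end{definition}

These are the dominant correspondences of \cite{Ban}, even or uneven, indexed here by their total dimension.

\subsection{The slicing operation}
Let $Y\subseteq\PP^N$ be a smooth projective variety of dimension $n+1\ge2$, with hyperplane class $H$. Fix an integer $c\ge2$. We consider smooth divisors $X\subset Y$ such that, for a rational number $d\ge c$,
\begin{equation}\label{star}
X\equiv_{\mathrm{num}} dH\qquad\text{and}\qquad H^0(X,K_X-mH)\ne0,\quad\text{where } m=\lfloor d\rfloor-c.
\end{equation}
Every smooth $X\in|dH|$ with $d\ge n+2$ satisfies \eqref{star} with $c=n+2$. Indeed, the ramification divisor of a general projection $Y\to\PP^{n+1}$ lies in $|K_Y+(n+2)H|$ and does not contain $X$, so we can restrict it to $X$ and use adjunction. Fractional $d$ is allowed only because the divisors in Theorem \ref{corrdeg} need not be very ample.

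For a prime correspondence $V$ between $Y$ and $T$, let $\Phi(V)$ be the sum of the components of $V\cap(X\times T)$ that dominate both $X$ and $T$. Extend $\Phi$ additively.

\begin{theorem}\label{main}
Let $T$ be a projective variety of degree $\delta$, and let $e'$ be a positive integer. Suppose that $d$ is sufficiently large in terms of $n$, $c$, $\deg Y$, $\delta$ and $e'$. Then for all $e$ and all $j\ge\dim T$, slicing is a bijection
$$\Phi:\Cor^{j+1}_{\le(e,e')}(Y,T)\longrightarrow\Cor^{j}_{\le(e,de')}(X,T).$$
If $V$ in the source is prime, then $W=\Phi(V)$ is prime, and
\begin{equation}\label{degrees}
a(W)=a(V),\qquad \bigl(m+3-\delta\, b(V)\bigr)\,b(V)\le b(W)\le d\,b(V).
\end{equation}
In particular $b(W)\ge(d-\gamma)\,b(V)$, where $\gamma=c+\delta e'$.
\end{theorem}

Taking $X\in|dH|$ and $\dim T=n$ gives Theorems 2.5 and 2.6 of \cite{Ban}. Taking $\dim T=n+1$ and exchanging the factors gives Theorems 2.7 and 2.8, where the operation is called $\Psi$.

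\section{Proof of Theorem \ref{corrdeg}}\label{deduce}

We assume Theorem \ref{main} for now. Let $\kappa_j(Z,T)$ be the minimum of $a(W)b(W)$ over the $j$-dimensional prime correspondences between $Z$ and $T$. It is symmetric in $Z$ and $T$.

\begin{proposition}\label{step}
In the situation of Theorem \ref{main}, suppose that $\kappa_{j+1}(Y,T)\le e'$. Then
$$(d-\gamma)\,\kappa_{j+1}(Y,T)\le\kappa_j(X,T)\le d\,\kappa_{j+1}(Y,T).$$
\end{proposition}

\begin{proof}
A minimizer for $\kappa_{j+1}(Y,T)$ has $b\le e'$, and slicing it gives the upper bound. A minimizer for $\kappa_j(X,T)$ therefore has $b\le de'$. So it is the slice of a prime correspondence, and \eqref{degrees} gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{corrdeg}]
Embed $M$ and $M'$ by very ample multiples $qA$ and $qA'$. Choose $c\ge2$ so that $K_M+tA$ and $K_{M'}+tA'$ are globally generated for all $t\ge cq$. By adjunction, $Y_{i-1}\subset Y_i$ satisfies \eqref{star} with $d=d_i/q$, and $Y'_{i-1}\subset Y'_i$ satisfies it with $d=d_i'/q$. Put
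$$K=q^{-2r}\kappa_{n+2r}(M,M').$$
This is the same minimum with degrees measured by $A$ and $A'$. It is finite, because $n$ general very ample divisors on $M\times M'$ meet in a prime correspondence.

Apply Proposition \ref{step} to each of the $2r$ steps in the sequence
$$(Y_r,Y_r'),\ (Y_r,Y'_{r-1}),\ (Y_{r-1},Y'_{r-1}),\ \dots,\ (Y_1,Y_0'),\ (Y_0,Y_0').$$
This leads from $\kappa_{n+2r}(M,M')$ to $\kappa_n(Y_0,Y_0')=\cd(Y_0,Y_0')$, and uses the degrees in the order $d_r',d_r,\dots,d_1',d_1$. At each step, take $e'$ to be the upper bound for $\kappa$ obtained so far, rounded up. Then $e'$ and the degrees of the two current varieties depend only on the fixed data and the degrees already used. So if the next degree is large enough, the proposition applies and $\gamma/d\le\epsilon/(2r)$. Multiplying the $2r$ estimates proves the theorem, since $(1-\epsilon/(2r))^{2r}\ge1-\epsilon$.
\end{proof}

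\section{An example}\label{example}

Let $V\subset\PP^2\times\PP^1$ be the graph of a general pencil of curves of degree $s$, so that $b(V)=s$. Let $X$ be a smooth plane curve of degree $d\gg s$ through the $s^2$ base points. The pencil has degree $s(d-s)$ on $X$, so $b(\Phi(V))=s(d-s)$. Here $m=d-3$ and $\delta=1$, so the lower bound in \eqref{degrees} is attained.

For $s\ge2$, this also shows that the bound $b(\Phi(V))\ge(d-1)b(V)$ stated in \cite[Proposition 3.2]{Ban} needs a larger error term. The asymptotic conclusions there are unaffected.

\section{Proof of Theorem \ref{main}}\label{proof}

Throughout this section $X\subset Y$ satisfies \eqref{star}. Implied constants depend only on $n$, $c$, $\deg Y$, $\delta$ and $e'$.

\subsection{Review of projections and traces}
Let $Z\subseteq\PP^N_F$ be a projective variety over a field $F\supseteq\kk$. Over $\overline F$ it may become reducible, but it stays reduced and equidimensional. We use four standard facts.

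\begin{enumerate}
\item[(A)] Let $\pi:\PP^N\dra\PP^p$ be a general linear projection, with $p\le N$. If $\dim Z\ge p$, then $Z$ dominates $\PP^p$. If $\dim Z=p$, then $\pi|_Z$ is finite of degree $\deg Z$. If $\dim Z<p$, then $\pi|_Z$ is finite and birational onto a variety of the same degree. We always take $\pi$ to be defined over $\kk$, which is possible because matrices over $\kk$ are Zariski dense among matrices over $\overline F$.
\item[(B)] $Z$ is cut out set-theoretically by forms of degree $\deg Z$. (Take the cones over its general projections to $\PP^{\dim Z+1}$.)
\item[(C)] If $Z$ is intersected with any family of hypersurfaces of degree $\le E$, where $E\ge1$, then each irreducible component has degree at most $E^{\dim Z}\deg Z$. (Cut by one hypersurface at a time and use B\'ezout's theorem.)
\item[(D)] Under a generically finite surjective morphism of smooth projective varieties over $\kk$, the trace of a regular differential form is regular; see \cite{Gri}. (It suffices to check this in codimension one, where the map is formally $(w_1,w_2,\dots)\mapsto(w_1^\nu,w_2,\dots)$.)
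\end{enumerate}

Let $l=\dim T$, and let $f:T\to\PP^l$ be a finite linear projection. For a prime correspondence $W$ in $X\times T$ or $Y\times T$, write $W^f=(\mathrm{id}\times f)(W)$. This is a prime correspondence of the same dimension, and the projection formula gives
\begin{equation}\label{push}
\deg(W\to W^f)\cdot b(W^f)=\delta\, b(W).
\end{equation}

\subsection{A lower bound for degrees}
The first proposition is the Cayley--Bacharach property, stated for a field extension.

\begin{proposition}\label{trace}
Let $T$ be any projective variety, let $W\subseteq X\times T$ be a prime correspondence, and let $k=\dim W_\eta$. Assume that $k\ge1$ or that $T$ is a projective space. Let $L=\kk(W)$, and let $F\subseteq L$ be generated over $\kk(T)$ by a transcendence basis of $L/\kk(T)$. Let $x_1,\dots,x_N\in\kk(X)\subseteq L$ be affine coordinates on a chart of $\PP^N$ meeting $X$. Then the monomials of degree $\le m$ in the $x_i$ do not span $L$ over $F$.
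\end{proposition}

\begin{proof}
Put $F_0=\kk(T)$ if $k\ge1$, and $F_0=\kk$ otherwise. In both cases $F$ is purely transcendental over $F_0$, and $\kk(X)$ is not algebraic over $F_0$. Write $F=\kk(B\times\PP^p)$, where $B$ is a smooth projective model of $F_0$. Let $(v_i)$ be a transcendence basis of $F/\kk$ made up of one for $F_0/\kk$ and affine coordinates on $\PP^p$.

By \eqref{star}, there is a nonzero $n$-form $\omega$ on $X$ such that $\mu\omega$ is regular for every monomial $\mu$ of degree $\le m$ in the $x_i$. Pull it back to $W$ and write $\omega=\sum_I g_I\,dv_I$ with $g_I\in L$. There is a multi-index $J$ such that $g_J\ne0$ and $dv_J$ involves a coordinate of $\PP^p$. To see this, write $\omega=g\,dz_1\wedge\dots\wedge dz_n$ for a transcendence basis $(z_i)$ of $\kk(X)$. If there were no such $J$, every $dz_i$ would lie in the $L$-span of $dF_0$, and so every $z_i$ would be algebraic over $F_0$.

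Apply (D) to a smooth projective model of $W$ that maps to both $X$ and $B\times\PP^p$. It shows that $\sum_I\Tr_{L/F}(\mu g_I)\,dv_I$ is regular on $B\times\PP^p$. All regular forms on $B\times\PP^p$ are pulled back from $B$, so $\Tr_{L/F}(\mu g_J)=0$. Thus the nonzero $F$-linear functional $h\mapsto\Tr_{L/F}(hg_J)$ kills every $\mu$.
\end{proof}

\begin{proposition}\label{lower}
Under the hypotheses of Proposition \ref{trace}, we have $b(W)\ge m+2$. For an arbitrary prime correspondence $W\subseteq X\times T$, we have $\delta\,b(W)\ge m+2$.
\end{proposition}

\begin{proof}
Take general coordinates and $F=\kk(T)(x_1,\dots,x_k)$, so that $[L:F]=b(W)$ and $L=F[x_1,\dots,x_N]$. The $F$-span of the monomials of degree $\le i$ grows strictly with $i$ until it equals $L$. It has not reached $L$ at $i=m$, so $[L:F]\ge m+2$. For the second claim, apply the first to $W^f$ and use \eqref{push}.
\end{proof}

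\subsection{Reducing to a plane curve}
The two inequalities below play against each other. When $D=O(d)$, the first gives $s=O(\sqrt d)$, and the second then gives $s=O(1)$.

\begin{proposition}\label{plane}
Let $W$ be as in Proposition \ref{trace}, with $k<n$, and put $D=b(W)$. Let $\pi:\PP^N\dra\PP^{k+2}$ be a general projection. Let $G$ be a nonzero form over $\kk(T)$ of least degree $s$ vanishing on $Z=\pi(W_\eta)$. Then $G$ is irreducible, and
$$s^2\le(k+2)!\,D,\qquad s(m+3-s)\le D.$$
\end{proposition}

\begin{proof}
By (A), $Z$ is a variety of dimension $k$ and degree $D$ with function field $L=\kk(W)$. Since $Z$ is integral and $s$ is minimal, $G$ is irreducible.

The first inequality is a parameter count over the algebraic closure of $\kk(T)$. By B\'ezout's theorem, a form of degree $s-1$ vanishes on $Z$ as soon as it vanishes on $s$ general hyperplane sections of $Z$. Using this $k$ times, we see that vanishing on $Z$ imposes at most $Ds^k$ linear conditions on such forms. No nonzero form of degree $s-1$ vanishes on $Z$, so
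$$Ds^k\ge\binom{s+k+1}{k+2}\ge\frac{s^{k+2}}{(k+2)!}.$$

For the second, choose general affine coordinates $x_1,\dots,x_{k+2}$ on $\PP^{k+2}$, and put $F=\kk(T)(x_1,\dots,x_k)$. Then $L=F[x_{k+1},x_{k+2}]$ has degree $D$ over $F$. As a polynomial in $x_{k+1},x_{k+2}$ over $F$, the equation $G$ still has degree $s$, and it is irreducible by Gauss's lemma. So it defines an integral curve $C\subset\PP^2_F$ of degree $s$, and $(x_{k+1},x_{k+2})$ defines a closed point $z\in C$ with residue field $L$.

Every section of $\OO_C(m)$ comes from a form on $\PP^2_F$. By Proposition \ref{trace}, the restriction $H^0(\OO_C(m))\to H^0(\OO_z(m))=L$ is therefore not surjective. Hence $H^1(C,\mathcal I_z(m))\ne0$, and Serre duality gives a nonzero map
$$\mathcal I_z(m)\longrightarrow\omega_C=\OO_C(s-3).$$
Both sheaves are torsion free of rank one on the integral curve $C$, so this map is injective and its cokernel has finite length. Comparing Euler characteristics gives $ms-D\le s(s-3)$.
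\end{proof}

\subsection{Lifting}
From now on $d$ is large, as in Theorem \ref{main}.

\begin{proposition}\label{lift}
Let $W\subseteq X\times T$ be a prime correspondence with $b(W)\le de'$. There is a unique prime correspondence $V\subseteq Y\times T$ with $W\subset V$, $\dim V=\dim W+1$ and $b(V)\le e'$. It satisfies
\begin{equation}\label{liftbound}
b(W)\ge\bigl(m+3-\delta\,b(V)\bigr)\,b(V).
\end{equation}
\end{proposition}

\begin{proof}
Let $k=\dim W_\eta$. If $k=n$, then $W=X\times T$ and the only candidate is $V=Y\times T$. It works, because $b(W)=d\,b(V)$ and $d\ge m+2$. So assume $k<n$.

\emph{Construction.} Put $E=\delta e'$. Consider all forms of degree $\le E$ over $\kk(T)$ that vanish on $W_\eta$. Let $V_\eta$ be an irreducible component, containing $W_\eta$, of their common zero locus in $Y_{\kk(T)}$. Let $V$ be its closure in $Y\times T$.

By (C), $b(V)\le E^{n+1}\deg Y=O(1)$. If $V$ were contained in $X\times T$, it would be a prime correspondence violating Proposition \ref{lower}. So the image of $V$ in $Y$ strictly contains the divisor $X$. Thus $V$ dominates $Y$, and $\dim V_\eta\ge k+1$.

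\emph{Dimension.} With $V$ now fixed, choose a general projection $f:T\to\PP^l$, and then a general projection $\pi:\PP^N\dra\PP^{k+2}$. Apply Proposition \ref{plane} to $W^f$, for which $D\le\delta\,b(W)\le dE$ by \eqref{push}. We obtain an irreducible form $G$ of degree $s=O(\sqrt d)$. Then $m+3-s=d-O(\sqrt d)$, so
$$s\le\frac{dE}{m+3-s}<E+1.$$
Hence $G\circ\pi$ has degree $\le E$. It has coefficients in $\kk(\PP^l)\subseteq\kk(T)$ and vanishes on $W_\eta$, so it is one of the forms used to define $V$. Therefore $\pi$ maps $V^f_\eta$ into the irreducible hypersurface $\{G=0\}\subset\PP^{k+2}$. By (A), this forces $\dim V_\eta=k+1$. The image is then the whole hypersurface, and so $b(V^f)=s$.

\emph{Degree.} The generic fiber of $V\to Y$ has dimension $l+k-n<l$. By (A), $f$ maps this fiber birationally onto its image. So $V\to V^f$ is birational, and \eqref{push} gives $s=\delta\,b(V)$. Now $s\le E$ says that $b(V)\le e'$, and $s(m+3-s)\le D\le\delta\,b(W)$ gives \eqref{liftbound}.

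\emph{Uniqueness.} Let $V'$ be another such correspondence. By (B), $V'_\eta$ is cut out by forms of degree $\le e'\le E$, and these vanish on $W_\eta$. So $V\subseteq V'$, and the two have the same dimension.
\end{proof}

\subsection{Well-definedness and bijectivity}\label{bij}
It remains to see that slicing the lift of $W$ gives back $W$ and nothing else.

\begin{proposition}\label{dominates}
Let $V\subseteq Y\times T$ be a prime correspondence with $\dim V_\eta=k+1\ge1$ and $b(V)\le m+1$. If a component $U$ of $V\cap(X\times T)$ dominates $X$, then it dominates $T$.
\end{proposition}

\begin{proof}
Let $\bar T$ be the closure of the graph of the map $T\dra\Hilb(Y)$ given by the fibers of $V$. Let $\bar V\subseteq Y\times\bar T$ be the pullback of the universal family. By flatness, $\bar V$ is integral and all of its fibers over $\bar T$ have dimension $k+1$ and degree $b(V)$. It maps birationally onto $V$, so some component $\bar U$ of the divisor $\bar V\cap(X\times\bar T)$ maps onto $U$.

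Suppose that the image $T'$ of $\bar U$ in $\bar T$ is a proper subvariety. Then the generic fiber of $\bar U\to T'$ has dimension at least $k+1$, so it is a component of a fiber of $\bar V$. Thus $\bar U\subseteq X\times T'$ is a prime correspondence with positive dimensional fibers and $b(\bar U)\le m+1$. This contradicts the first part of Proposition \ref{lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $V\subseteq Y\times T$ be a prime correspondence of dimension $j+1$ with $b(V)\le e'$. Since $V$ maps onto $Y$, some component $W$ of $V\cap(X\times T)$ dominates $X$. By Proposition \ref{dominates}, $W$ is a prime correspondence. Write the intersection cycle as
$$V\cdot(X\times T)=W+R,\qquad R\ge0.$$
On the generic fiber over $T$ we get $b(W)+\deg R_\eta=d\,b(V)\le de'$. So $V$ is the lift of $W$ given by Proposition \ref{lift}, and \eqref{liftbound} yields $\deg R_\eta\le\gamma e'=O(1)$.

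A component of $R$ that dominated $X$ would also dominate $T$, by Proposition \ref{dominates}. It would then contribute at least $(m+2)/\delta$ to $\deg R_\eta$, by Proposition \ref{lower}. For large $d$ this is impossible. Hence $W$ is the only component of $V\cap(X\times T)$ that dominates $X$, and it has multiplicity one. In particular $\Phi(V)=W$.

The local ring of $Y$ at the generic point of $X$ is a discrete valuation ring, and $V$ is flat over it, being integral and dominant. The two fibers over this ring have degrees $a(V)$ and $a(W)$, so these are equal. This proves \eqref{degrees}.

Conversely, a prime $W$ with $b(W)\le de'$ is a component of the slice of its lift, so it equals that slice. Thus slicing and lifting are inverse bijections between the prime $V$ with $b(V)\le e'$ and the prime $W$ with $b(W)\le de'$.

By additivity and \eqref{degrees}, $\Phi$ maps $\Cor^{j+1}_{\le(e,e')}(Y,T)$ injectively into $\Cor^j_{\le(e,de')}(X,T)$. Given $\sum n_iW_i$ in the latter set, let $V_i$ be the lift of $W_i$. Then $\sum n_i\,a(V_i)\le e$ and
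$$\sum n_i\,b(V_i)\le\frac{de'}{d-\gamma}<e'+1.$$
So $\sum n_iV_i$ lies in the former set, and $\Phi$ is surjective.
\end{proof}

\section{Usage of the hypotheses}\label{hyp}

The smoothness of $X$ enters through Proposition \ref{trace}, where sections of $K_X$ must pull back to regular forms on a smooth model of $W$. The same proposition depends on characteristic $0$, which ensures that this pullback and the trace $\Tr_{L/F}$ are nonzero.

The degree of $T$ enters only through the projection $f$. When $j>\dim T$ we have $k\ge1$, so Propositions \ref{trace}--\ref{plane} apply to $T$ itself. The proof then goes through with $f$ replaced by the identity and $\delta$ by $1$, and the bound on $d$ is independent of $T$. When $j=\dim T$, some dependence on $T$ is necessary. For a smooth plane curve $X=T$ of degree at least $3$, a lift of the diagonal with $a=1$ would be the graph of a dominant rational map $\PP^2\dra X$, and there is no such map.

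\begin{thebibliography}{BDELU}

\bibitem[Ban24]{BanCB} I. Banerjee, \emph{Error terms for the motives of discriminant complements and a Cayley--Bacharach theorem}, arXiv:2403.07272.

\bibitem[Ban25]{Ban} I. Banerjee, \emph{Slicing correspondences with high degree hypersurfaces}, arXiv:2506.02977.

\bibitem[BCD]{BCD} F. Bastianelli, R. Cortini and P. De Poi, \emph{The gonality theorem of Noether for hypersurfaces}, J. Algebraic Geom. \textbf{23} (2014), 313--339.

\bibitem[BDELU]{BDELU} F. Bastianelli, P. De Poi, L. Ein, R. Lazarsfeld and B. Ullery, \emph{Measures of irrationality for hypersurfaces of large degree}, Compos. Math. \textbf{153} (2017), 2368--2393.

\bibitem[EP]{EP} Ph. Ellia and C. Peskine, \emph{Groupes de points de $\PP^2$: caract\`ere et position uniforme}, Algebraic Geometry (L'Aquila, 1988), Lecture Notes in Math. \textbf{1417}, Springer, 1990, 111--116.

\bibitem[Gri]{Gri} P. Griffiths, \emph{Variations on a theorem of Abel}, Invent. Math. \textbf{35} (1976), 321--390.

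\bibitem[Har]{Har} R. Hartshorne, \emph{Generalized divisors on Gorenstein curves and a theorem of Noether}, J. Math. Kyoto Univ. \textbf{26} (1986), 375--386.

\bibitem[LM]{LM} R. Lazarsfeld and O. Martin, \emph{Measures of association between algebraic varieties}, arXiv:2112.00785.

\bibitem[LSU]{LSU} J. Levinson, D. Stapleton and B. Ullery, \emph{Minimal degree fibrations in curves and the asymptotic degree of irrationality of divisors}, arXiv:2304.09963.

\bibitem[LP]{LP} A. F. Lopez and G. P. Pirola, \emph{On the curves through a general point of a smooth surface in $\PP^3$}, Math. Z. \textbf{219} (1995), 93--106.

\bibitem[Mum]{Mum} D. Mumford, \emph{Rational equivalence of $0$-cycles on surfaces}, J. Math. Kyoto Univ. \textbf{9} (1969), 195--204.

\end{thebibliography}

\end{document}
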